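# A short proof of the critical Gagliardo–Nirenberg inequality on graded groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ruzhansky and Yessirkegenov proved the critical Gagliardo–Nirenberg inequality, with constant $O(q^{1-1/p})$, for every positive Rockland operator on a graded Lie group. We give a half-page proof. It uses the $L^1$ and $L^\infty$ norms of the heat kernel, the chain rule, Young's inequality and a dilation. We then give short proofs of the other main results of their paper: the Trudinger and Brezis–Gallouet–Wainger inequalities, the existence of ground states, and the formulas for the best constants.

## 1. The theorem and earlier proofs

Let $\mathbb G$ be a graded Lie group with dilations $\delta_\lambda$ and homogeneous dimension $Q$. Let $\mathcal R$ be a positive Rockland operator on $\mathbb G$ of homogeneous degree $\nu$. Fix $1<p<\infty$ and put
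$$p'=\frac p{p-1},\qquad D=\frac Q\nu,\qquad s=\frac Dp,\qquad A=\mathcal R^{s}=\mathcal R^{\frac Q{\nu p}}.$$
The Sobolev space $L^m_a$ is the domain of $\mathcal R^{a/\nu}$ in $L^m(\mathbb G)$, with the graph norm. We write $X=L^p_{Q/p}$ and $\|f\|_X^p=\|Af\|_p^p+\|f\|_p^p$. Functions may be complex-valued.

**Theorem 1** ([RY, Theorem 3.3]). *There is a constant $C_1$ such that, for all $p\le q<\infty$ and all $f\in X$,*
$$\|f\|_q\le C_1\,q^{1-1/p}\,\|Af\|_p^{1-p/q}\,\|f\|_p^{p/q}.\tag{1}$$

With $\mathbb G$ and $\mathcal R$ fixed, $C_1$ depends only on $p$. This is how "depends only on $p$ and $Q$" in [RY] must be read, since replacing $\mathcal R$ by $c\mathcal R$ rescales the right side of (1).

### Earlier proofs

The difficulty in (1) is the exponent $1-1/p$. I know of two routes to it that cover all $p$.

*Interpolation.* Ozawa [O1] proved (1) on $\mathbb R^n$, and [RY] carries his method to graded groups. One splits the Riesz kernel, proves two weak-type estimates, and tracks the constant in the Marcinkiewicz theorem while its endpoints move with $q$. One then interpolates between Sobolev norms. Bruno, Peloso and Vallarino [BPV] use the same weak-type method for sub-Laplacians on general Lie groups.

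*Pointwise kernel bounds.* In the older Euclidean route (Strichartz [Str]; compare [GT, §7.8]), one bounds the potential kernel pointwise, integrates a power of that bound, and applies Young's inequality. This is the simplest earlier method I know, and it can be adapted to graded groups. There it requires a homogeneous quasi-norm and the spatial decay of the heat kernel. From these one bounds the singularity of the Bessel kernel, integrates it in polar coordinates, and treats the tail separately.

For exponents at most $2$ on $\mathbb R^n$ one can also use the Fourier transform. Huang, Ozawa, Sun and Takeuchi [HOST] do so in their recent heat-semigroup approach to the Brezis–Gallouet inequality.

### What is new

The theorems below are those of [RY]; the contribution is in the proofs. I keep the classical use of Young's inequality and scaling, and replace all the spatial analysis by Lemma 2. That lemma obtains $q^{1-1/p}$ from the chain rule and the pole of the Gamma function at $0$. It uses no quasi-norm, spatial decay estimate, polar coordinates, splitting, weak-type estimate or interpolation theorem. The chain-rule identity is familiar from proofs of Hardy's inequality, but I have not seen it used for this purpose.

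Section 3 contains the whole proof of Theorem 1. Sections 4–6 treat the remaining main results of [RY]. They avoid the Hölder-space theory, the Nikolskii inequality, the Rellich lemma on domains and the Brezis–Lieb splitting used there.

## 2. Background

Write $f*g(x)=\int f(y)g(y^{-1}x)\,dy$. The group is unimodular, so Young's inequality holds in its usual form. We use two standard facts, which underlie the definition of the Sobolev spaces in [RY].

**(H) The heat kernel** ([FS, Chapter 4.B], [FR, §4.2]). We have $e^{-t\mathcal R}f=f*h_t$, where $h_1$ is a Schwartz function,
$$h_t=t^{-D}\,h_1\circ\delta_{t^{-1/\nu}},\qquad h_t(x^{-1})=\overline{h_t(x)}.$$
Hence, with $M=\max(\|h_1\|_1,\|h_1\|_\infty)$,
$$\|h_t\|_1\le M,\qquad \|h_t\|_\infty\le Mt^{-D}.\tag{2}$$

**(P) Fractional powers** ([FR, §§4.3–4.4]). Let $\sigma>0$ and $1<m<\infty$. Then
$$(I+\mathcal R)^{-\sigma}g=g*B_\sigma,\qquad B_\sigma=\frac1{\Gamma(\sigma)}\int_0^\infty t^{\sigma-1}e^{-t}h_t\,dt.$$
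This operator commutes with $\mathcal R^\sigma$ and is an isomorphism from $L^m$ onto $L^m_{\nu\sigma}$. The operator $\mathcal R^\sigma$ is left-invariant and homogeneous of degree $\nu\sigma$. Its realisations for different $m$ agree on their common domain, and for $m=2$ it is given by the spectral theorem.

The isomorphism in (P) holds for every bounded strongly continuous semigroup on a Banach space. It involves a single exponent $m$ and contains no embedding theorem.

We write $B=B_s$. By (2), $\|B_\sigma\|_1\le M$ for every $\sigma>0$.

## 3. Proof of Theorem 1

In this section $C$ is independent of $q$ and $f$. Given $p\le q<\infty$, define $r$ by
$$\frac1r=\frac1{p'}+\frac1q .$$
Then $1\le r<p'$ and $r<q$.

**Lemma 2.** $\|B\|_r\le Cq^{1/p'}$.

*Proof.* Fix $x\in\mathbb G$ and set
$$F(t)=\int_t^\infty \tau^{s-1}e^{-\tau}|h_\tau(x)|\,d\tau .$$
Since $D-s=D/p'$, the second bound in (2) gives $F(t)\le (Mp'/D)\,t^{-D/p'}$. By the chain rule,
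$$|\Gamma(s)B(x)|^r\le F(0)^r=r\int_0^\infty F(t)^{r-1}\,t^{s-1}e^{-t}|h_t(x)|\,dt\le Cr\int_0^\infty t^{Dr/q-1}e^{-t}|h_t(x)|\,dt,$$
because $s-(r-1)D/p'=D(1-r/p')=Dr/q$. (The middle equality also holds when $F(0)=\infty$, by monotone convergence.)

Integrate in $x$ and use the first bound in (2):
$$\|B\|_r^r\le Cr\,\Gamma\Big(\frac{Dr}q\Big)=\frac{Cq}{D}\,\Gamma\Big(1+\frac{Dr}q\Big)\le C'q .$$
Finally, $q^{1/r}=q^{1/q}q^{1/p'}\le 2q^{1/p'}$. ∎

*Proof of Theorem 1.* By (P), $f=g*B$ with $\|g\|_p\le C(\|Af\|_p+\|f\|_p)$. Young's inequality and Lemma 2 give
$$\|f\|_q\le\|g\|_p\|B\|_r\le Cq^{1/p'}\big(\|Af\|_p+\|f\|_p\big).$$
Apply this to $f\circ\delta_\lambda$ and put $\mu=\lambda^{-Q/p}$. Since $\nu s=Q/p$, the dilation leaves $\|Af\|_p$ unchanged. Therefore
$$\mu^{p/q}\|f\|_q\le Cq^{1/p'}\big(\|Af\|_p+\mu\|f\|_p\big)\qquad\text{for all }\mu>0.$$
If $Af=0$, taking any $q>p$ and letting $\mu\to0$ shows that $f=0$. Otherwise the choice $\mu=\|Af\|_p/\|f\|_p$ gives (1). ∎

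**Remark.** Minkowski's inequality applied to the integral defining $B$ gives only $\|B\|_r\le M\,\Gamma(D/q)/\Gamma(s)$, which is of order $q$. The chain rule gives a bound of the same order for $\|B\|_r^r$. This accounts for the improvement from $q$ to $q^{1-1/p}$. Lemma 2 uses only (2), so its proof is valid on any $\sigma$-finite measure space.

## 4. Trudinger's inequality

Let $K_q$ be the best constant in
$$\|f\|_q\le K_q\|Af\|_p^{1-p/q}\|f\|_p^{p/q}.$$
Then $\kappa_q=q^{-1/p'}K_q$ is the best $C_1$ for a given $q$. Theorem 1 says that $\sup_q\kappa_q<\infty$.

**Theorem 3** ([RY, Theorems 3.5 and 3.8]). *There are $\alpha,C_2>0$ such that*
$$\int_{\mathbb G}\Big(e^{\alpha|f|^{p'}}-\sum_{0\le k<p-1}\frac{\alpha^k|f|^{p'k}}{k!}\Big)dx\le C_2\|f\|_p^p\tag{3}$$
*for all $f\in X$ with $\|Af\|_p\le1$. Conversely, (3) implies (1). The supremum $\widetilde\alpha$ of the admissible $\alpha$ satisfies*
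$$\frac1{ep'\widetilde\alpha}=\Big(\limsup_{q\to\infty}\kappa_q\Big)^{p'}.$$

This upper limit is the constant called $A$ in [RY]. It is also their constant $B$, provided the supremum over $f$ is taken inside the upper limit defining $B$.

*Proof.* We use the power-series argument of [O1, O2]. By homogeneity, $K_q^q$ is the supremum of $\|f\|_q^q/\|f\|_p^p$ over $f\neq0$ with $\|Af\|_p\le1$. For integers $k\ge p-1$ put $a_k=K_{p'k}^{p'k}/k!$. Expanding the exponential shows that the best $C_2=C_2(\alpha)$ satisfies
$$\sup_k a_k\alpha^k\le C_2(\alpha)\le\sum_k a_k\alpha^k .$$
So $\widetilde\alpha$ is the radius of convergence of this series. By Stirling's formula,
$$1/\widetilde\alpha=ep'\limsup_{k\to\infty}\kappa_{p'k}^{p'}.$$
Hölder's inequality gives $K_q\le\max(K_{q_0},K_{q_1})$ for $q_0\le q\le q_1$. Hence the upper limit along $q=p'k$ equals the upper limit over all $q$. This proves the formula, and Theorem 1 gives $\widetilde\alpha>0$.

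Conversely, (3) gives $a_k\le C_2\alpha^{-k}$, so $K_{p'k}\le Ck^{1/p'}$. Together with $K_p=1$ and the same Hölder bound, this yields (1). ∎

## 5. The Brezis–Gallouet–Wainger inequality

The following identity is Stein's [Ste, Chapter V, §3.2] in the Euclidean case.

**Lemma 4.** *For each $\sigma>0$ there is $E_\sigma\in L^1$, with $E_\sigma(x^{-1})=\overline{E_\sigma(x)}$, such that*
$$\mathcal R^\sigma(g*B_\sigma)=g-g*E_\sigma\qquad(g\in L^m,\ 1<m<\infty).$$

*Proof.* Write $(1-z)^\sigma=1-\sum_{j\ge1}c_jz^j$. The binomial coefficients satisfy $\sum|c_j|<\infty$, so $E_\sigma=\sum c_jB_j$ converges in $L^1$. It inherits the symmetry of $h_t$.

For $\xi\ge0$ and $z=(1+\xi)^{-1}$, the series reads
$$\xi^\sigma(1+\xi)^{-\sigma}=1-\sum_{j\ge1} c_j(1+\xi)^{-j}.$$
The spectral theorem now gives the identity for $g\in L^2\cap L^m$. Both sides are bounded on $L^m$, so it extends by density. ∎

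**Theorem 5** ([RY, Theorems 4.4 and 4.7]). *Let $f\in X$ with $\|f\|_X\le1$.*

*(a) If $1<q<\infty$, $a>Q/q$ and $f\in L^q_a$, then*
$$\|f\|_\infty\le C_3\big(1+\log(1+\|\mathcal R^{a/\nu}f\|_q)\big)^{1/p'}.$$

*(b) If $\Omega\subset\mathbb G$ is measurable and $0<|\Omega|<\infty$, then*
$$\int_\Omega|f|\,dx\le C_4|\Omega|\big(1+\big|\log|\Omega|\big|\big)^{1/p'}.$$

*The constants are independent of $f$ and $\Omega$.*

*Proof.* By Theorem 1, $\|f\|_m\le C_1m^{1/p'}$ for all $m\ge p$.

(a) Put $\sigma=a/\nu$ and $\varepsilon=a-Q/q>0$. By (2), $\|h_t\|_{q'}\le Mt^{-D/q}$. Since $\sigma>D/q$, it follows that $B_\sigma\in L^{q'}$, and so $L^q_a\subset L^\infty$.

Choose $b\in C_c(\mathbb G)$ with $\|E_\sigma-b\|_1\le\frac12$. For $v\in L^q_a\cap L^m$, Lemma 4 gives
$$v=(\mathcal R^\sigma v)*B_\sigma+v*b+v*(E_\sigma-b).$$
The last term is bounded by $\frac12\|v\|_\infty$, and $\|b\|_{m'}\le\max(\|b\|_1,\|b\|_\infty)$. Hence
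$$\|v\|_\infty\le C\big(\|\mathcal R^\sigma v\|_q+\|v\|_m\big),$$
with $C$ independent of $m$. Taking $v=f\circ\delta_\lambda$ with $\lambda=e^{-m}$ gives
$$\|f\|_\infty\le C\big(e^{-\varepsilon m}\|\mathcal R^\sigma f\|_q+e^QC_1m^{1/p'}\big).$$
Now choose $m=p+\varepsilon^{-1}\log(1+\|\mathcal R^\sigma f\|_q)$.

(b) Use $\int_\Omega|f|\le|\Omega|^{1-1/m}\|f\|_m$ with $m=p+\big|\log|\Omega|\big|$, for which $|\Omega|^{-1/m}\le e$. ∎

## 6. Ground states and the best constant

Fix $p<q<\infty$. Write $J_mz=|z|^{m-2}z$, with $J_m0=0$, and $\langle f,g\rangle=\int f\bar g\,dx$. A function $\phi\in X$ solves
$$A\big(|A\phi|^{p-2}A\phi\big)+|\phi|^{p-2}\phi=|\phi|^{q-2}\phi\tag{4}$$
if $\langle J_pA\phi,A\psi\rangle+\langle J_p\phi,\psi\rangle=\langle J_q\phi,\psi\rangle$ for all $\psi\in X$. Put
$$\mathfrak L(v)=\tfrac1p\|v\|_X^p-\tfrac1q\|v\|_q^q,\qquad \mathcal N=\{v\in X\setminus\{0\}:\|v\|_X^p=\|v\|_q^q\},\qquad d=\inf_{\mathcal N}\mathfrak L.$$
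A *least energy solution* is one that minimises $\mathfrak L$ among the nonzero solutions.

**Theorem 6** ([RY, Theorems 5.3 and 5.10]). *Equation (4) has a least energy solution. Every least energy solution $\phi$ satisfies $\mathfrak L(\phi)=d$ and*
$$\kappa_q^{\,q}=q^{-q+q/p}\,\frac qp\Big(\frac{q-p}p\Big)^{\frac{p-q}p}\|\phi\|_p^{p-q},\qquad \|\phi\|_p^p=\frac{p^2}{q-p}\,d.\tag{5}$$

The constant $C_{GN,\mathcal R}$ computed in [RY] is $\kappa_q^{\,q}$, the best constant in the $q$-th power of (1).

The proof uses translation to obtain a nonzero weak limit, an idea of Lieb [L]. It then uses the approximate Euler–Lagrange equation to obtain pointwise convergence. Kalachev and Sadov [KS] use a related improvement of maximising sequences for convolution operators. We need one elementary compactness fact.

**Lemma 7.** *If $(f_k)$ is bounded in $L^m$, $1<m<\infty$, and $V\in L^1$, then a subsequence of $(f_k*V)$ converges almost everywhere.*

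*Proof.* Pass to a subsequence with $f_k\rightharpoonup f$. For $b\in C_c(\mathbb G)$, the functions $f_k*b$ are uniformly bounded and converge pointwise to $f*b$. So they converge in $L^m_{\rm loc}$. Since $\|(f_k-f)*(V-b)\|_m\le C\|V-b\|_1$, we also have $f_k*V\to f*V$ in $L^m_{\rm loc}$. A further subsequence converges almost everywhere. ∎

Recall also that a bounded sequence in $L^m$, $1<m<\infty$, which converges almost everywhere converges weakly to the same limit.

*Proof of Theorem 6.* For $v\in X\setminus\{0\}$ put $W(v)=\|v\|_X^p/\|v\|_q^p$, and let $S=\inf W$. By Theorem 1, $S>0$.

**Step 1: approximate solutions.** The $C^1$ functional $\|v\|_X^p-S\|v\|_q^p$ is nonnegative on $X$. It tends to $0$ along a bounded sequence $(v_k)$ with $\|v_k\|_q=1$.

Ekeland's principle [E] says that a minimising sequence of a $C^1$ functional bounded below on a Banach space can be perturbed by $o(1)$ in norm so that the derivatives tend to $0$. We obtain a bounded sequence $(u_k)$ in $X$ with $\|u_k\|_q\to1$ and
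$$\sup_{\|\psi\|_X\le1}\big|\langle J_pAu_k,A\psi\rangle+\langle J_pu_k,\psi\rangle-S\langle J_qu_k,\psi\rangle\big|\to0.\tag{6}$$
Here we tested the derivative on both $\psi$ and $i\psi$, and replaced the factor $\|u_k\|_q^{p-q}$ in the last term by its limit $1$.

**Step 2: a nonzero weak limit.** Write $u_k=g_k*B$, with $(g_k)$ bounded in $L^p$. By Lemma 2, $B\in L^r$. If $b\in C_c(\mathbb G)$ is close enough to $B$ in $L^r$, then Young's inequality gives, for large $k$,
$$2^{-q}\le\|g_k*b\|_q^q\le\|g_k*b\|_\infty^{q-p}\,\|g_k*b\|_p^p\le C\|g_k*b\|_\infty^{q-p}.$$
So there are points $x_k$ with $|g_k*b(x_k)|\ge c>0$.

Left translations preserve the conclusions of Step 1, so we may take each $x_k$ to be the identity. Along a subsequence, $g_k\rightharpoonup g$ in $L^p$, and $\big|\int g(y)b(y^{-1})\,dy\big|\ge c$. Hence $g\ne0$. By (P), $u_k\rightharpoonup u:=g*B\neq0$ in $X$.

**Step 3: pointwise convergence.** Put $w_k=J_pAu_k$, and take $\psi=\gamma*B$ in (6), with $\gamma\in L^p$. By Lemma 4 and the symmetry of the kernels,
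$$w_k-w_k*E_s+(J_pu_k)*B-S\,(J_qu_k)*B\to0\quad\text{in }L^{p'}.$$
The sequences $w_k$ and $J_pu_k$ are bounded in $L^{p'}$, and $J_qu_k$ is bounded in $L^{q'}$. By Lemma 7, all three convolutions converge almost everywhere along a subsequence.

Along a further subsequence $w_k$ therefore converges almost everywhere, and so does $Au_k=J_{p'}w_k$. Lemma 7 also applies to $u_k=g_k*B$. The pointwise limits equal the weak limits, so $Au_k\to Au$ and $u_k\to u$ almost everywhere.

**Step 4: the ground state.** By Step 3, the three nonlinear expressions in (6) converge weakly. Thus
$$\langle J_pAu,A\psi\rangle+\langle J_pu,\psi\rangle=S\langle J_qu,\psi\rangle\qquad(\psi\in X).$$
Taking $\psi=u$ gives $S\|u\|_q^q=\|u\|_X^p\ge S\|u\|_q^p$. Since $u\ne0$, this forces $\|u\|_q\ge1$. Fatou's lemma gives $\|u\|_q\le1$. Hence $W(u)=S$, and $\phi=S^{1/(q-p)}u$ solves (4).

Every nonzero solution lies in $\mathcal N$, and for $v\in\mathcal N$,
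$$\mathfrak L(v)=\Big(\frac1p-\frac1q\Big)\|v\|_q^q=\Big(\frac1p-\frac1q\Big)W(v)^{q/(q-p)}.\tag{7}$$
So $\mathfrak L(\phi)=d$, and $\phi$ is a least energy solution. It also follows that every least energy solution has energy $d$ and minimises $W$.

**Step 5: the constant.** For $v\ne0$, put $\theta=p/q$ and $\mu=\lambda^{-Q}$. Then
$$W(v\circ\delta_\lambda)=\frac{\mu^{-\theta}\|Av\|_p^p+\mu^{1-\theta}\|v\|_p^p}{\|v\|_q^p}.$$
The minimum over $\mu>0$ is attained exactly when $\theta\|Av\|_p^p=(1-\theta)\mu\|v\|_p^p$, and its value is
$$\theta^{-\theta}(1-\theta)^{\theta-1}\Big(\frac{\|Av\|_p^{1-\theta}\|v\|_p^\theta}{\|v\|_q}\Big)^p.$$
A least energy solution $\phi$ minimises $W$. It therefore attains $K_q$, and its optimal $\mu$ is $1$. Together with $\phi\in\mathcal N$, this gives
$$\|A\phi\|_p^p=\frac{q-p}p\|\phi\|_p^p,\qquad \|\phi\|_q^q=\frac qp\|\phi\|_p^p .$$
Substituting these into
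$$\kappa_q^{\,q}=q^{-q+q/p}\,\frac{\|\phi\|_q^q}{\|A\phi\|_p^{q-p}\,\|\phi\|_p^p}$$
and into (7) proves (5). ∎
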